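\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Dco}{\mathsf{D}^{\mathsf{co}}}
\newcommand{\DII}{\mathsf{D}^{\mathsf{II}}}
\newcommand{\Db}{\mathsf{D}^{\mathsf{b}}}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\coCH}{\mathrm{co}\mathcal{CH}}
\newcommand{\CYs}{\mathrm{CY}^{\mathrm{sm}}}
\newcommand{\CYp}{\mathrm{CY}^{\mathrm{pr}}}
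\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\fmod}{mod}

\begin{document}

\title[Calabi-Yau structures on curved coalgebras]{Calabi-Yau structures and Koszul duality for arbitrary curved coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holstein and Rivera proved that Koszul duality exchanges smooth and proper Calabi-Yau structures for pointed curved coalgebras over a principal ideal domain. We find the exact range of this correspondence among all flat curved coalgebras over a regular noetherian domain. It consists of the coalgebras whose finite comodules generate every geometric fibre, which we call unramified. For these we obtain equivalences of spaces of Calabi-Yau structures, both absolute and relative. Every curved coalgebra over a perfect field is unramified, and so is every pointed or weakly smooth coalgebra. If the ground ring is not a perfect field, the correspondence fails for some coalgebra of finite rank. As an application we classify the smooth Calabi-Yau structures on the bounded derived category of an order.
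\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Koszul duality associates to a curved coalgebra $C$ a dg category whose derived category is the coderived category of $C$. Holstein and Rivera \cite[Theorems 3.26 and 3.34]{HR} showed that proper and smooth Calabi-Yau structures on $C$ correspond, respectively, to smooth and proper Calabi-Yau structures on this category. Their coalgebras are free over a principal ideal domain and \emph{pointed}, so the coradical is spanned by grouplike elements and is killed by the differential. This excludes the functions on most finite groups, the duals of most orders, and the extended bar constructions of global Koszul duality \cite{BL}. In this article we drop pointedness and determine exactly when the correspondence holds.

Let $k$ be a regular noetherian domain and let $C$ be any curved coalgebra that is flat over $k$. Its cobar construction $\Omega C$ is a curved algebra. The \emph{Koszul dual} of $C$ is the dg category $\A(C)$ of finitely generated twisted $\Omega C$-modules. We use an explicit map of mixed complexes
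\[
\theta\colon \CH_*(\A(C))\longrightarrow \coCH_*(C)
\]
from its Hochschild complex to the coHochschild complex of $C$.

We keep the terminology of \cite{HR}. A non-degenerate negative cyclic class is a \emph{smooth} Calabi-Yau structure on a category and a \emph{proper} one on a coalgebra. A non-degenerate cyclic functional is a \emph{proper} structure on a category and a \emph{smooth} one on a coalgebra. The structures of dimension $n$ form spaces $\CYs_n$ and $\CYp_n$.

Call $C$ \emph{unramified} if, for the algebraic closure $K$ of each residue field of $k$, the objects of $\A(C)$ generate the coderived category of $K\otimes C$. This condition involves only one-sided comodules. Our main theorem is the following dichotomy.

\begin{theorem}\label{thm:A}
Let $C$ be a flat curved coalgebra over $k$ and let $\A=\A(C)$.
\begin{enumerate}
\item Suppose $C$ is unramified. Then $\theta$ is a quasi-isomorphism, $C$ is proper if and only if $\A$ is smooth, and $C$ is weakly smooth if and only if $\A$ is locally proper. For every $n$, the map $\theta$ induces homotopy equivalences
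\[
\CYs_n(\A)\xrightarrow{\ \simeq\ }\CYp_n(C),\qquad
\CYs_n(C)\xrightarrow{\ \simeq\ }\CYp_n(\A).
\]
\item Suppose $C$ is ramified. Then no proper Calabi-Yau structure on $C$ comes from a class on $\A$ under $\theta$, and $C$ has no smooth Calabi-Yau structure.
\end{enumerate}
The statements on Calabi-Yau structures also hold for weak structures. They hold as well for relative structures on a morphism $C\to C'$, where case \textup{(1)} means that both coalgebras are unramified.
\end{theorem}

The second theorem shows that case (1) is common, and that case (2) occurs.

\begin{theorem}\label{thm:B}
A flat curved coalgebra $C$ over $k$ is unramified in each of the following cases:
\begin{enumerate}
\item $k$ is a perfect field;
\item $C$ is pointed;
\item $C$ is weakly smooth;
\item $k=k_0[\sqrt{\pi}]$ and $C$ is defined over $k_0$, where $k_0$ is a discrete valuation ring of characteristic zero with uniformizer $\pi$ and perfect residue field.
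\end{enumerate}
If $k$ is not a perfect field, there is a ramified coalgebra of finite rank which has a proper $0$-Calabi-Yau structure and whose Koszul dual is not smooth.
\end{theorem}

Thus the correspondence holds with no hypothesis on the coalgebra if and only if $k$ is a perfect field. Case (2) recovers the theorems of Holstein and Rivera, see Remark \ref{rem:compare}. By (4), a single quadratic extension of $\Z_p$ repairs the failure for all coalgebras over $\Z_p$ at once.

For an application, let $\Lambda$ be an \emph{order}, by which we mean a nonzero $k$-algebra that is finitely generated and projective over $k$. A \emph{lattice} is a $\Lambda$-module that is finitely generated and projective over $k$.

\begin{theorem}\label{thm:C}
The dg category $\Db(\fmod\Lambda)$ is smooth over $k$ if and only if, for every $K$ as above, the reductions of lattices generate $\Db(\fmod K\otimes\Lambda)$ as a thick subcategory. In that case all its smooth Calabi-Yau structures have dimension $0$, and their space is equivalent to the set of bimodule isomorphisms $\Lambda\to\Hom_k(\Lambda,k)$.

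The condition holds for group algebras of finite groups and for cellular algebras.
\end{theorem}

For instance, $\Db(\fmod\Z G)$ is smooth and $0$-Calabi-Yau over $\Z$ for every finite group $G$. The same is true over $\Z[q^{\pm1}]$ for the Hecke algebra of a symmetric group. It is false for the symmetric order $\Z[i]$, because $2$ ramifies.

Two standing assumptions remain. The ground ring is regular, and gradings are by $\Z$. We make no claim for singular ground rings or for $\Z/2$-gradings.

\subsection{Related work}
The closest result is that of \cite{HR}, which builds on \cite{HL} and has precursors in \cite{VdB,CG}. Booth, Chuang and Lazarev \cite{BCL} prove a version over a field without finiteness hypotheses, for bimodule isomorphisms rather than cyclic classes. They note that it extends to non-conilpotent coaugmented coalgebras if $\Omega C$ is given a Calabi-Yau condition of the second kind, and they propose the global setting as a further problem. Theorem \ref{thm:A} concerns the ordinary Calabi-Yau structures of a dg category, and this is where ramification enters. Correspondences for complete pseudocompact algebras and for positive dg algebras are in \cite[Proposition 4.4.1]{KL1} and \cite{Fu}. Relative structures were developed by Brav and Dyckerhoff \cite{BD}, following To\"en, and are studied for pseudocompact algebras in \cite{KL2}.

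Polishchuk and Positselski \cite{PP} showed that a resolution of the diagonal makes the two kinds of Hochschild homology agree. They applied this to cobar constructions over a field, under assumptions on the coradical. Over a perfect field, Guan, Holstein, Lazarev and Rasmussen \cite{GHLR} prove a bimodule Koszul duality and deduce the invariance of Hochschild cohomology. We therefore claim no novelty for the bimodule equivalence over a perfect field. Theorem \ref{thm:criterion} gives a necessary and sufficient condition for it over any regular domain.

Several of our tools are borrowed. The map $\theta$ is the twisted trace of \cite{PP}, projected to the $X$-complex of \cite{Qu,CQ}. Lemma \ref{lem:simple} uses the internal radical of Orlov \cite{Or}, in the curved form of \cite{BL}. Lemma \ref{lem:lift} uses Eisenbud operators \cite{Ei}. The idea of lifting generators by taking cones of obstruction classes is known from the deformation theory of categories \cite{LV,BKP}.

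Over a perfect field, smoothness of $\Db(\fmod\Lambda)$ is due to Elagin, Lunts and Schn\"urer \cite{ELS}. Hanihara and Liu \cite[Propositions 5.2.1 and 5.2.2]{HaL} state smoothness, and the existence of a smooth $0$-Calabi-Yau structure, for symmetric orders over a Gorenstein J-2 ring. Those statements contain no ramification hypothesis. With smoothness over the ground ring understood as it is here, Proposition \ref{prop:counter} shows that one is needed.

\subsection{Outline}
Section \ref{sec:background} fixes conventions and expresses non-degeneracy as a universal property. Sections \ref{sec:comodules}--\ref{sec:trace} set up comodules and the map $\theta$. In Section \ref{sec:unramified} we characterise unramified coalgebras by their bicomodules, and in Section \ref{sec:criteria} we prove the four cases of Theorem \ref{thm:B}. Theorem \ref{thm:A} is proved in Sections \ref{sec:absolute} and \ref{sec:relative}. Section \ref{sec:examples} contains Theorem \ref{thm:C} and the counterexamples.

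\section{Background}\label{sec:background}

\subsection{Definitions and notation}
Throughout, $k$ is a regular noetherian domain and $\otimes=\otimes_k$. Differentials have degree $-1$, the shift $\Sigma$ raises degrees by one, and $[a,b]$ is the graded commutator. We write $\uHom$ for hom complexes. Maps in exact sequences are closed and of degree zero. A subscript $R$ denotes base change along $k\to R$. A \emph{geometric point} is an algebraic closure $K$ of the residue field $\kappa(\mathfrak p)$ of a prime $\mathfrak p\subset k$.

Finitely generated $k$-modules have finite projective dimension. Since the local rings of $k$ have finite global dimension, every complex $N$ of flat $k$-modules is homotopy flat. For such a complex, \cite[Lemma 2.12]{Ne1} gives
\begin{equation}\label{eq:fibres}
N\text{ is acyclic}\iff N_K\text{ is acyclic for every geometric point }K.
\end{equation}

We use the following facts from \cite{Ne2}. Let $\mathcal S$ be a set of compact objects in a compactly generated triangulated category, and let $\cL$ be the localising subcategory it generates. Every object $W$ lies in a triangle $\Gamma W\to W\to Z$ with $\Gamma W\in\cL$ and $Z\in\cL^\perp$. The compact objects of $\cL$ form the thick subcategory generated by $\mathcal S$. We say that $\mathcal S$ \emph{generates} if $\cL^\perp=0$.

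\subsection{Curved coalgebras}
A curved algebra $(\Omega,d,w)$ has $|w|=-2$, $dw=0$ and $d^2=[w,-]$. Modules are right modules unless stated otherwise, and satisfy $d^2m=-mw$. Bimodules satisfy $d^2=[w,-]$ and are the modules over the enveloping curved algebra $\Omega^e$.

For curved coalgebras, their morphisms, comodules and twisting cochains we follow \cite[Sections 4.1, 6.1 and 6.2]{Po}. The formulas there make sense over $k$. Our coalgebras are counital, nonzero and flat over $k$. Comodules need not be flat. A comodule is \emph{finite} if it is finitely generated over $k$. Every comodule or bicomodule is the filtered union of its finite subobjects. For graded comodules this is \cite[Section 1.5]{Se}, and if $M$ is a graded subcomodule then $M+dM$ is a curved one.

The image of the counit $\varepsilon$ of $C$ is a nonzero idempotent ideal, so it is $k$. Choose $e\in C$ of degree zero with $\varepsilon(e)=1$ and put $\overline C=\ker\varepsilon$. The cobar construction $\Omega=\Omega C$ is the tensor algebra on $\Sigma^{-1}\overline C$, with twisting cochain
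\[
\tau\colon C\to\Omega,\qquad \tau(c)=\Sigma^{-1}(c-\varepsilon(c)e).
\]
Its curvature $w$ records $de$ and $\Delta e-e\otimes e$. Another choice of $e$ gives an isomorphic curved algebra. For a morphism $f\colon C\to C'$ we take $e'=f(e)$. Then $\Omega f$ commutes strictly with $d$ and preserves $w$.

Twisted tensor products give adjoint dg functors $F\dashv G$ between comodules and modules, and between bicomodules and bimodules:
\begin{align*}
FM&=M\otimes^\tau\Omega, & GN&=N\otimes^\tau C,\\
FP&=\Omega\otimes^\tau P\otimes^\tau\Omega, & GW&=C\otimes^\tau W\otimes^\tau C.
\end{align*}
They are exact and preserve colimits.

\subsection{Twisted modules}
A \emph{twisted module} is a module with underlying graded module $V\otimes\Omega$, where $V$ is a finitely generated projective graded $k$-module. Its differential is $d+\alpha$, where
\begin{equation}\label{eq:MC}
\alpha\in(\End V\otimes\Omega)_{-1},\qquad d\alpha+\alpha^2+w=0.
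\end{equation}
Twisted modules form the dg category $\A=\A(C)$. Its hom complexes are the flat complexes $\uHom(V,V')\otimes\Omega$ with differential $\partial=d+[\alpha,-]$. Here and below, $\alpha$ denotes the matrix belonging to whichever object makes the formula meaningful. A \emph{twisted bimodule} is a twisted module over $\Omega^e$.

Following \cite{GL}, a module $N$ is \emph{weakly trivial} if $\uHom_\Omega(E,N)$ is acyclic for all twisted $E$. A \emph{weak equivalence} is a map with weakly trivial cone. Let $\DII(\Omega)$ be the homotopy category of modules modulo the weakly trivial ones. Morphisms out of a twisted module are computed in the homotopy category. The twisted modules are compact generators, so $\DII(\Omega)\simeq\D(\A)$, and short exact sequences give triangles. Every object is isomorphic to a module built by successively attaching direct sums of twisted modules. Such a module is flat over $k$. We define $\DII(\Omega^e)$ in the same way, using \emph{all} twisted bimodules.

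\subsection{Calabi-Yau structures on categories}\label{sec:CYcat}
One formulation of non-degeneracy will serve in all cases.

\begin{definition}\label{def:nondeg}
A \emph{trace datum} $(\D,U,\T)$ consists of a compactly generated triangulated category $\D$, an object $U$, and a triangulated functor $\T\colon\D\to\D(k)$ that preserves direct sums.
\begin{enumerate}
\item A class $\xi\in H_n(\T U)$ is \emph{non-degenerate} if the map
\[
\Hom_\D(U,W)\to H_n(\T W),\qquad g\mapsto g_*\xi,
\]
is bijective for all $W$.
\item A functional $\eta\colon\T U\to\Sigma^{-n}k$ is \emph{non-degenerate} if $\T$ preserves compact objects and the map
\[
\Hom_\D(W,U)\to\Hom_{\D(k)}(\T W,\Sigma^{-n}k),\qquad g\mapsto\eta\circ\T g,
\]
is bijective for all $W$.
\end{enumerate}
\end{definition}

A non-degenerate class forces $U$ to be compact. In our examples $\T U$ is a mixed complex, with negative cyclic complex $\mathcal{CN}$ and cyclic complex $\mathcal{CC}$. The \emph{space of non-degenerate classes} is the union of the components of $\operatorname{Map}(\Sigma^nk,\mathcal{CN})$ with non-degenerate image in $H_n(\T U)$. The \emph{space of non-degenerate functionals} is defined likewise inside $\operatorname{Map}(\mathcal{CC},\Sigma^{-n}k)$. For \emph{weak} structures, replace $\mathcal{CN}$ and $\mathcal{CC}$ by $\T U$.

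A dg category $\A$ with flat hom complexes has the trace datum
\[
\bigl(\D(\A^e),\ \A,\ \CH_*(\A;-)\bigr),
\]
where $\CH_*$ is the normalised Hochschild complex. By the Yoneda lemma, a class is non-degenerate exactly when $\A$ is smooth and the induced map $\Sigma^n\A^!\to\A$ is invertible. Here $\A^!$ is the derived bimodule dual. A functional is non-degenerate exactly when $\A$ is locally proper and the induced map $\A\to\Sigma^{-n}\A^*$ to the shifted derived linear dual is invertible. So the two spaces are the usual spaces $\CYs_n(\A)$ and $\CYp_n(\A)$ of \cite{BD}. They are Morita invariant.

For a dg functor $g\colon\A\to\A'$, consider \emph{pairs} $(N\to N')$. These consist of an $\A$-bimodule, an $\A'$-bimodule and a closed $\A$-bilinear map of degree zero. Inverting componentwise quasi-isomorphisms gives a trace datum with
\[
U=(\A\to\A'),\qquad \T(N\to N')=\cone\bigl(\CH_*(\A;N)\to\CH_*(\A';N')\bigr).
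\]
Its non-degenerate classes of degree $n$ are the \emph{relative smooth $n$-Calabi-Yau structures} on $g$. Its non-degenerate functionals with values in $\Sigma^{1-n}k$ are the \emph{relative proper} ones.

These are the structures of \cite{BD}, with the boundary required to be Calabi-Yau. Indeed, testing a class on the pairs $(N\to0)$ says that its boundary is non-degenerate on $\A$. Testing it on the pairs $(0\to N')$ gives the Lefschetz duality $\Sigma^n\A'^{\,!}\simeq\cone(g_!\A\to\A')$. Every pair is an extension of two such pairs. For functionals one tests on $(0\to N')$ and $(N\to g_!N)$.

\section{Coalgebras and Calabi-Yau structures}

\subsection{Comodules}\label{sec:comodules}
We need an elementary observation. Suppose a module splits as a graded module $N'\oplus N''$, and the component $u\colon N'\to N''$ of its differential is bijective. Then the module is contractible. Indeed, after extending $u^{-1}$ by zero, the null-homotopic map $[d,u^{-1}]$ is triangular with identities on the diagonal.

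\begin{lemma}\label{lem:counit}
For a module $N$, the counit $FGN\to N$ is surjective with contractible kernel. For a bimodule it is a composite of two such maps. The map $F(C)\to\Omega$ of bimodules is also surjective with contractible kernel.
\end{lemma}

\begin{proof}
The counit is $n\otimes c\otimes x\mapsto\varepsilon(c)nx$. Write $C=\overline C\oplus ke$. The kernel is then the graded module
\[
(N\otimes\overline C\otimes\Omega)\oplus\ker(N\otimes\Omega\to N).
\]
Up to Koszul signs, the component of the differential from the first summand to the second is $n\otimes c\otimes x\mapsto n\tau(c)\otimes x-n\otimes\tau(c)x$. This is bijective, by the standard two-term resolution of a module over a tensor algebra. The resulting contraction respects a left action on $N$, if there is one. Applying this on each side in turn gives the second statement. Taking $N=\Omega$ gives the third.
\end{proof}

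As in \cite{HR}, a map of comodules or bicomodules is a \emph{weak equivalence} if its image under $F$ is one. The localisations are the \emph{coderived categories} $\Dco(C)$ and $\Dco(C^e)$. Over a field this is the usual notion, see \cite[Section 6.7]{Po}. By Lemma \ref{lem:counit} the counit is a weak equivalence. Hence $G$ preserves weak equivalences, and the unit is one by the triangle identity. We obtain equivalences
\begin{equation}\label{eq:KD}
\Dco(C)\simeq\DII(\Omega)\simeq\D(\A),\qquad \Dco(C^e)\simeq\DII(\Omega^e).
\end{equation}
The second takes $C$ to $\Omega$, and we use it as an identification. Whether these last two categories are equivalent to $\D(\A^e)$ is the subject of Section \ref{sec:unramified}.

The next three lemmas hold for modules and for bimodules, with the same proofs.

\begin{lemma}\label{lem:finite}
If $M$ is a finite comodule, then $FM$ has a finite resolution by twisted modules. Every twisted module is a homotopy retract of some such $FM$.
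\end{lemma}

\begin{proof}
The first part is a standard construction, compare \cite{PP,BW}. Given $V$, let $V^+$ be the twisted module $(V\oplus\Sigma^{-1}V)\otimes\Omega$ with $\alpha=\left(\begin{smallmatrix}0&-w\\1&0\end{smallmatrix}\right)$. Closed maps from $V^+$ to a module correspond to graded $k$-linear maps from $V$.

A finite projective resolution of $M$ over $k$, say of length $m\geq1$, induces a resolution of the graded module $FM$. By Schanuel's lemma the kernels in any partial resolution of $FM$ by finitely generated projectives are therefore finitely generated. So we can construct an exact sequence
\[
0\to Z\to V_{m-1}^+\to\dots\to V_0^+\to FM\to0.
\]
The same lemma gives a graded isomorphism $Z\oplus(V'\otimes\Omega)\cong V''\otimes\Omega$, with $V'$ and $V''$ finitely generated projective. Adding $(V')^+$ to both $Z$ and $V_{m-1}^+$ makes all terms twisted.

If $E$ is twisted, Lemma \ref{lem:counit} lifts its identity up to homotopy to a map $E\to FGE$. This map factors through $FM$ for some finite $M\subset GE$.
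\end{proof}

Call a dg functor from modules to complexes \emph{admissible} if it preserves short exact sequences and filtered colimits. An example is $\uHom_\Omega(E,-)$ with $E$ twisted.

\begin{lemma}\label{lem:admissible}
An admissible functor $\Phi$ takes weak equivalences to quasi-isomorphisms.
\end{lemma}

\begin{proof}
Choose a semifree resolution $\Phi'$ of the left $\A$-module $\Phi|_\A$, and put
\[
\Psi(N)=\uHom_\Omega(-,N)\otimes_\A\Phi'.
\]
This functor is admissible and takes weakly trivial modules to acyclic complexes. The natural map $\Psi(N)\to\Phi(N)$ is a quasi-isomorphism for twisted $N$. By Lemma \ref{lem:finite} it is one for $N=FM$ with $M$ finite, and by filtered colimits for arbitrary $M$. Both functors take the counit to a quasi-isomorphism, by Lemma \ref{lem:counit}. So $\Psi(N)\to\Phi(N)$ is a quasi-isomorphism for all $N$.
\end{proof}

\begin{lemma}\label{lem:generate}
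A set $\mathcal S$ of twisted modules generates $\DII(\Omega)$ if its base change generates $\DII(\Omega_K)$ for every geometric point $K$.
\end{lemma}

\begin{proof}
Let $N$ be right orthogonal to all shifts of objects of $\mathcal S$. We may assume that $N$ is flat over $k$. For twisted $E$, the complex $\uHom_\Omega(E,N)$ is then flat, with fibres $\uHom_{\Omega_K}(E_K,N_K)$. By \eqref{eq:fibres} and the hypothesis, every $N_K$ is weakly trivial. By \eqref{eq:fibres} again, so is $N$.
\end{proof}

\subsection{The coHochschild complex}
Let $\Omega^1$ be the graded bimodule of noncommutative one-forms on $\Omega$, graded so that the universal derivation $\delta\colon\Omega\to\Omega^1$ has degree $1$. The map $\delta\tau$ identifies $\Omega^1$ with $\Omega\otimes\overline C\otimes\Omega$. Extend $d$ by $d\delta=-\delta d$. For a bimodule $W$ write $W_\natural=W/[\Omega,W]$, and put
\[
\X(W)=W\oplus(W\otimes_\Omega\Omega^1)_\natural\ \cong\ C\otimes W.
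\]
In the second summand factors may be permuted cyclically, with Koszul signs. The differential is given on $m\in W$ and on one-forms $\omega$ by
\[
D(m)=dm+\delta w\cdot m,\qquad D(\omega)=d\omega+b\omega,\qquad b(m\,\delta x)=(-1)^{|m|}[m,x].
\]
We have $D^2=0$ because $db=-bd$, $b(\delta w\cdot m)=-[w,m]$ and $d^2\omega=-\delta w\cdot b\omega$. On $C\otimes W$, this is the differential twisted by $\tau$ on both sides.

The \emph{coHochschild complex} is $\coCH_*(C)=\X(\Omega)$. It is a mixed complex, with $B(x)=\delta x$ for $x\in\Omega$ and $B=0$ on one-forms.

\begin{lemma}\label{lem:natural}
Suppose the underlying graded bimodule of $W$ is $\Omega\otimes N$ for a graded right module $N$. Then the projection $\X(W)\to W_\natural$ is a quasi-isomorphism. In particular, let $E$ be a twisted module with dual left module $E^\vee=\uHom_\Omega(E,\Omega)$. Then for any module $N$,
\[
\X(E^\vee\otimes N)\simeq\uHom_\Omega(E,N).
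\]
\end{lemma}

\begin{proof}
For such $W$, the map $b$ is the injection in the two-term resolution of $N$, and its image is $[\Omega,W]$. So the kernel of the projection is contractible by the observation in Section \ref{sec:comodules}. Finally, $(E^\vee\otimes N)_\natural=N\otimes_\Omega E^\vee$.
\end{proof}

Thus $\X(FP)$ is quasi-isomorphic to $P\otimes\Omega$, the usual coHochschild complex with coefficients in a bicomodule $P$. The functor $\X$ is admissible because $C$ is flat. By Lemma \ref{lem:admissible} we obtain a trace datum
\[
\bigl(\Dco(C^e),\ C,\ \X F\bigr)\simeq\bigl(\DII(\Omega^e),\ \Omega,\ \X\bigr).
\]

\begin{definition}\label{def:CYco}
The coalgebra $C$ is \emph{proper} if it is compact in $\Dco(C^e)$. It is \emph{weakly smooth} if $\X$ preserves compact objects. The spaces of non-degenerate classes and functionals of its trace datum are the spaces $\CYp_n(C)$ and $\CYs_n(C)$ of \emph{proper} and \emph{smooth $n$-Calabi-Yau structures}.
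\end{definition}

\subsection{The trace map}\label{sec:trace}
An $\Omega$-bimodule $W$ determines an $\A$-bimodule $W^\sharp$ by
\[
W^\sharp(E',E)=\uHom_\Omega(E',E\otimes_\Omega W)\cong\uHom_{\Omega^e}(E^\vee\otimes E',W).
\]
This is the complex $\uHom(V',V)\otimes W$ of matrices with entries in $W$, with differential $\partial=d+[\alpha,-]$. Note that $\Omega^\sharp=\A$.

Let $\cL\subset\DII(\Omega^e)$ be the localising subcategory generated by the \emph{external products} $E^\vee\otimes E'$. The functor $\sharp$ preserves sums and takes $E^\vee\otimes E'$ to the free bimodule $\A(E,-)\otimes\A(-,E')$. By the displayed formula it is bijective on morphisms out of external products. It follows that
\begin{equation}\label{eq:sharp}
\sharp\colon\cL\xrightarrow{\ \simeq\ }\D(\A^e),\qquad \ker\sharp=\cL^\perp.
\end{equation}

We fix the signs in the Hochschild complex by treating a chain $a[c_1|\cdots|c_r]$ as a noncommutative form $a\,\delta c_1\cdots\delta c_r$. Thus $b(\omega\,\delta c)=(-1)^{|\omega|}[\omega,c]$ and $B(a)=1[a]$. Let $\delta$ act on matrices entrywise and let $\str$ be the supertrace. Define $\theta_W\colon\CH_*(\A;W^\sharp)\to\X(W)$ by
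\[
\theta_W(a)=\str(a)-\str(\delta\alpha\cdot a),\qquad \theta_W(a[c])=\str(a\,\delta c),
\]
and by zero on longer chains. Put $\theta=\theta_\Omega$.

\begin{proposition}\label{prop:theta}
The map $\theta_W$ is a chain map, strictly natural in $W$ and in $C$. It is a quasi-isomorphism for $W\in\cL$. The map $\theta$ commutes with $B$.
\end{proposition}

\begin{proof}
Naturality is clear from the formulas. Applying $\delta$ to \eqref{eq:MC} and to the definition of $\partial$ gives
\[
\partial\delta\alpha=\delta w,\qquad \delta\partial c=-\partial\delta c+[\delta\alpha,c].
\]
The supertrace is cyclic on matrices of one-forms, so $\str\partial=d\str$ on these. We also have $b\str(a\,\delta c)=(-1)^{|a|}\str[a,c]$. Taking $c=\alpha$ shows that
\[
\str(\partial a)=d\str(a)-b\str(\delta\alpha\cdot a).
\]
Hence
\[
D\theta_W(a)=\str(\partial a)+\delta w\cdot\str(a)-\str\partial(\delta\alpha\cdot a)=\theta_W(\partial a).
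\]
The boundary of $a[c]$ is $\partial a[c]-(-1)^{|a|}a[\partial c]+(-1)^{|a|}[a,c]$. Its image under $\theta_W$ is
\[
\str\partial(a\,\delta c)+(-1)^{|a|}\str[a,c]-(-1)^{|a|}\str\bigl(a\cdot[\delta\alpha,c]+\delta\alpha\cdot[a,c]\bigr).
\]
The last term vanishes by cyclicity, and the rest is $D\theta_W(a[c])$. The boundary of $a[c_1|c_2]$ is sent to $\pm\str[a\,\delta c_1,c_2]=0$. So $\theta_W$ is a chain map.

We have $\theta B(a)=\str(\delta a)=B\theta(a)$. Both $\theta B$ and $B\theta$ vanish on chains of positive length.

For $W=E^\vee\otimes E'$, the source of $\theta_W$ is the bar resolution of $\A(E,E')$. The composite of $\theta_W$ with $\X(W)\to W_\natural=\A(E,E')$ is its augmentation. So $\theta_W$ is a quasi-isomorphism by Lemma \ref{lem:natural}. Source and target are triangulated functors of $W$ that preserve sums, so this extends to $\cL$.
\end{proof}

\subsection{Unramified coalgebras}\label{sec:unramified}

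\begin{definition}
The coalgebra $C$ is \emph{unramified at} a geometric point $K$ if the modules $E_K$, for $E\in\A$, generate $\DII(\Omega_K)\simeq\Dco(C_K)$. It is \emph{unramified} if this holds for all $K$, and \emph{ramified} otherwise.
\end{definition}

Equivalently, every twisted $\Omega_K$-module lies in the thick subcategory generated by the $E_K$. To pass from this condition to bicomodules we describe the simple ones. The point of the next lemma is that the differential need not preserve the coradical.

\begin{lemma}\label{lem:simple}
Let $C_1,C_2$ be curved coalgebras over an algebraically closed field $K$, and let $P$ be a simple $C_1$-$C_2$-bicomodule that is not contractible. Then the images $\Lambda_i$ of the dual algebras $C_i^*$ in $\End_K(P)$ are matrix algebras. Moreover $P\cong M_1\otimes_KM_2$ for a finite left $C_1$-comodule $M_1$ and a finite right $C_2$-comodule $M_2$.
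\end{lemma}

\begin{proof}
Being simple, $P$ is finite-dimensional. The algebras $\Lambda_1,\Lambda_2$ commute in the graded sense and are stable under $d=[d_P,-]$. We have $d_P^2=h_1+h_2$ with $h_i\in\Lambda_i$. The sub-bicomodules are the graded subspaces stable under $\Lambda_1$, $\Lambda_2$ and $d_P$.

Let $J$ be the radical of $\Lambda_1$, a graded nilpotent ideal. The ideal $I=\{a\in J: da\in J\}$ is stable under $d$, since $d^2a=[h_1,a]$. Thus $IP$ is a proper sub-bicomodule, and $I=0$. So $d$ induces an injection $\bar d\colon J\to\Lambda_1/J$, which is a bimodule map of degree $-1$.

Suppose $J\neq0$. The image of $\bar d$ is then generated by a nonzero central idempotent $\bar dx$, where $x\in J$ has degree $1$. For $a\in\Lambda_1$ we have $\bar d[a,x]=0$, hence $[a,x]=0$. So $x$ is a bicomodule endomorphism of $P$. Its boundary $dx$ is a nonzero closed endomorphism of degree zero, and is invertible by simplicity. This makes $P$ contractible, a contradiction.

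Thus $\Lambda_1$ is semisimple, and so is $\Lambda_2$. Central idempotents are closed and of degree zero, so simplicity of $P$ forces $\Lambda_i=\End_K(M_i)$ for graded spaces $M_i$. Hence $P=M_1\otimes_KM_2\otimes_KZ$ for some graded space $Z$. The derivation $d$ of $\Lambda_i$ is inner, say $d=[q_i,-]$. The element $h_i-q_i^2$ is central of degree $-2$, so it is zero. Therefore $(M_i,q_i)$ is a curved comodule. The operator $d_P-q_1-q_2$ commutes with both algebras, so it comes from an endomorphism of $Z$, and its square is zero. By simplicity, $\dim Z=1$.
\end{proof}

\begin{theorem}\label{thm:criterion}
The following are equivalent:
\begin{enumerate}
\item $C$ is unramified;
\item $\sharp\colon\DII(\Omega^e)\to\D(\A^e)$ is an equivalence;
\item $\Omega\in\cL$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:sharp}, condition (2) says that the external products generate.

$(1)\Rightarrow(2)$. Fix a geometric point $K$. By Lemma \ref{lem:finite}, $\DII(\Omega_K^e)$ is generated by the $FP$ with $P$ finite, and hence by those with $P$ simple. By Lemma \ref{lem:simple} it is generated by external products of twisted $\Omega_K$-modules. By (1) these lie in the thick subcategory generated by the $(E^\vee\otimes E')_K$ with $E,E'\in\A$. Now apply Lemma \ref{lem:generate}.

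$(2)\Rightarrow(1)$. Let $N$ be an $\Omega_K$-module such that $\uHom_{\Omega_K}(E_K,N)=\uHom_\Omega(E,N)$ is acyclic for all $E\in\A$. Let $Y$ be any twisted $\Omega_K$-module, and regard $W=Y^\vee\otimes_KN$ as an $\Omega$-bimodule. Then
\[
W^\sharp(E',E)=(E\otimes_\Omega Y^\vee)\otimes_K\uHom_\Omega(E',N)
\]
is acyclic. By (2), $W$ is weakly trivial, so $\X(W)$ is acyclic. This complex is the same whether it is formed over $k$ or over $K$. Lemma \ref{lem:natural}, applied over $K$, shows that $\uHom_{\Omega_K}(Y,N)$ is acyclic. Hence $N$ is weakly trivial over $\Omega_K$.

$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(2)$. Let $Q$ be a twisted bimodule and let $E\in\A$. The functors $W\mapsto W\otimes_\Omega Q$ and $N\mapsto E^\vee\otimes N$ are exact and preserve colimits. Their composites with $\uHom_{\Omega^e}(Q',-)$, for twisted $Q'$, are admissible. So both preserve weak equivalences by Lemma \ref{lem:admissible}. The second takes values in $\cL$, since it does so on twisted modules. As
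\[
(E^\vee\otimes E')\otimes_\Omega Q=E^\vee\otimes(E'\otimes_\Omega Q),
\]
the first preserves $\cL$. Thus $Q=\Omega\otimes_\Omega Q$ lies in $\cL$.
\end{proof}

\subsection{Criteria for being unramified}\label{sec:criteria}
We call $C$ \emph{pointed} if it has a set $S$ of closed grouplike elements such that $k[S]$ is a retract of $C$, compatibly with $d$, and $C/k[S]$ is conilpotent. This is the setting of \cite{HL,HR}. Each $s\in S$ gives a comodule $k_s$ of rank one and a twisted module $E_s=F(k_s)$.

\begin{proposition}\label{prop:pointed}
A pointed coalgebra is unramified, and the $E_s$ generate $\DII(\Omega)$.
\end{proposition}

\begin{proof}
Let $M$ be a nonzero finite $C_K$-comodule. By conilpotence there is an $s$ for which the elements with coaction $m\mapsto m\otimes s$ form a nonzero subspace. This subspace is stable under $d$, and $d^2=0$ on it. So $M$ contains a shift of $(k_s)_K$, and by induction it is an iterated extension of such comodules. Apply Lemmas \ref{lem:finite} and \ref{lem:generate}.
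\end{proof}

\begin{remark}\label{rem:compare}
For pointed $C$, the cobar and coHochschild complexes of \cite{HR} are formed with cotensor products over $k[S]$. They embed in ours as the cochains normalised relative to $k[S]$, compatibly with products and with $B$. These inclusions are quasi-isomorphisms. Indeed, by \eqref{eq:fibres} we may pass to a field, where they compare two standard injective resolutions of the same object of the coderived category. So the cobar category of \cite{HR} is quasi-equivalent to the full subcategory on the $E_s$, and is Morita equivalent to $\A$.

The bicomodule $C^\vee$ of \cite{HR} corepresents coHochschild homology \cite[Lemma 3.22]{HR}, and $C^!$ represents its dual \cite[Definition 3.28]{HR}. The right adjoint of $\X$ has the form $C^!\otimes-$ exactly when $\X$ preserves compact objects. By the Yoneda lemma, Definition \ref{def:CYco} therefore extends the definitions of \cite{HR}.
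\end{remark}

The other criteria depend on lifting twisted modules.

\begin{lemma}\label{lem:lift}
Let $R\to R'$ be a map of regular noetherian domains over $k$, and let $Y$ be a twisted $\Omega_{R'}$-module. Let $\mathcal E$ be the thick subcategory generated by the base changes of twisted $\Omega_R$-modules.
\begin{enumerate}
\item If $R\to R'$ is a localisation or a finite separable field extension, then $Y\in\mathcal E$.
\item Suppose that $R$ is local and $R'=R/(t)$ with $t\neq0$, or that $R\to R'=R[x]/(g)$ is a field extension. Then $Y$ has a closed endomorphism $\beta$ of degree $-2$ with $\cone(\beta)\in\mathcal E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a localisation, $Y$ is a homotopy retract of $FM'$ with $M'$ finite over $R'$. Choose a subcomodule $M\subset M'$ that is finite over $R$ and has $M_{R'}=M'$. Then localise the resolution of $FM$ from Lemma \ref{lem:finite}. For a finite field extension, $Y$ is also a twisted $\Omega_R$-module. If the extension is separable, $Y$ is a summand of $R'\otimes_RY$.

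(2) Suppose $R'=R/(t)$. The graded module $V$ defining $Y$ is free, so we can lift $V$ and $\alpha$ to $R$. This gives a graded free $\Omega_R$-module $\tilde Y$ with a derivation $\tilde d$ such that
\[
\tilde d^{\,2}y=t\beta(y)-yw
\]
for an $\Omega_R$-linear map $\beta$ of degree $-2$. Since $t$ acts injectively on $\tilde Y$ and $dw=0$, the map $\beta$ commutes with $\tilde d$. So for each factorisation $t=t_1t_2$ the matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix}\tilde d&t_1\\-t_2\beta&-\tilde d\end{pmatrix}
\end{equation}
makes $\tilde Y\oplus\Sigma\tilde Y$ a twisted $\Omega_R$-module. For $t_1=t$ and $t_2=1$, its reduction modulo $t$ is a shift of the cone of $\beta$.

In the field case let $a\in R'$ be the class of $x$, and write $g=(x-a)g_1$. Multiplication by $g_1$, multiplication by $x-a$, and evaluation at $a$ give an exact sequence of modules over $R'\otimes_RR'=R'[x]/(g)$:
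\[
0\to R'\to R'\otimes_RR'\to R'\otimes_RR'\to R'\to0.
\]
Tensoring with $Y$ over $R'$ gives
\[
0\to Y\to R'\otimes_RY\to R'\otimes_RY\to Y\to0.
\]
The cone $Z$ of the middle map belongs to $\mathcal E$ and lies in a triangle $\Sigma Y\to Z\to Y\to\Sigma^2Y$. Take $\beta$ to represent the last map.
\end{proof}

\begin{proposition}\label{prop:weaklysmooth}
A weakly smooth coalgebra is unramified.
\end{proposition}

\begin{proof}
Let $K$ be the algebraic closure of $\kappa=\kappa(\mathfrak p)$. Every twisted $\Omega_K$-module has the form $Y_K$, where $Y$ is a twisted module over a finite extension $L$ of $\kappa$.

We first show that its endomorphism complex has bounded homology. The bimodule $Q=Y^\vee\otimes_LY$ is twisted over $\Omega_\kappa$. So it is a homotopy retract of $FP$ for a finite $C_\kappa$-bicomodule $P$. Choose a sub-bicomodule $P'\subset P$ that is finite over $k$ and has $P'_{\mathfrak p}=P$. By Lemma \ref{lem:finite} and weak smoothness, $\X(FP')$ is perfect over $k$. The complex $\uHom_{\Omega_L}(Y,Y)\simeq\X(Q)$ is a homotopy retract of $\X(FP')_{\mathfrak p}$, which proves the claim. In particular, every closed endomorphism of degree $-2$ of a twisted $\Omega_K$-module is nilpotent up to homotopy.

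Let $\mathcal E$ be the thick subcategory generated by the $E_K$ with $E\in\A$. Factor $k\to L$ as
\[
k\to k_{\mathfrak p}=R_0\to R_1\to\dots\to R_m=L,
\]
by dividing out a regular system of parameters one element at a time and then making simple field extensions. We show by induction that $Y_K\in\mathcal E$ for every twisted $\Omega_{R_i}$-module $Y$. For $i=0$ this is Lemma \ref{lem:lift}(1). For $i>0$, Lemma \ref{lem:lift}(2) and the inductive hypothesis give $\beta$ with $\cone(\beta_K)\in\mathcal E$. By the octahedral axiom, $\cone(\beta_K^r)\in\mathcal E$ for all $r$. For large $r$ the map $\beta_K^r$ is null-homotopic, so $Y_K$ is a summand of its cone.
\end{proof}

\begin{proof}[Proof of cases \textup{(1)--(4)} of Theorem \ref{thm:B}]
Cases (2) and (3) are Propositions \ref{prop:pointed} and \ref{prop:weaklysmooth}. If the fraction field of $k$ is perfect, Lemma \ref{lem:lift}(1) shows that $C$ is unramified at the generic point. This proves (1) and reduces (4) to the closed point.

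In (4), the rings $k$ and $k_0$ have the same perfect residue field $\kappa$. By Lemma \ref{lem:lift}(1) it suffices to show that each twisted $\Omega_\kappa$-module $Y$ is a summand of the reduction of a twisted module over $k$. Construct $\tilde d$ and $\beta$ over $k_0$ with $t=\pi$, and form \eqref{eq:matrix} over $k$ with $t_1=t_2=\sqrt\pi$. Its reduction is $Y\oplus\Sigma Y$.
\end{proof}

\subsection{Proper and smooth Calabi-Yau structures}\label{sec:absolute}

\begin{proof}[Proof of Theorem \ref{thm:A}, absolute case]
Suppose $C$ is unramified. By Theorem \ref{thm:criterion}, $\sharp$ is an equivalence that takes $\Omega$ to $\A$. By Proposition \ref{prop:theta}, the natural map $\theta_W\colon\CH_*(\A;W^\sharp)\to\X(W)$ is a quasi-isomorphism for every $W$. So the trace data of $\A$ and $C$ are equivalent. Compactness of $U$, preservation of compact objects by $\T$, and both conditions of Definition \ref{def:nondeg} are invariant under such an equivalence.

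Since $\theta$ is a quasi-isomorphism of mixed complexes, it induces quasi-isomorphisms of negative cyclic and cyclic complexes. These give equivalences of the mapping spaces of Section \ref{sec:CYcat}. We have just seen that the non-degenerate components correspond. This proves (1), including its weak version.

For (2), a coalgebra with a weak smooth Calabi-Yau structure is weakly smooth, and hence unramified by Proposition \ref{prop:weaklysmooth}.

Now suppose that $\theta(\xi)$ is non-degenerate for some Hochschild class $\xi$ of $\A$. Let $j\colon\Gamma\Omega\to\Omega$ be the universal map from $\cL$. By \eqref{eq:sharp}, $j^\sharp$ is invertible. Naturality of $\theta_W$ therefore gives $\theta(\xi)=j_*\zeta$ for some $\zeta\in H_n\X(\Gamma\Omega)$. By non-degeneracy there is a map $s\colon\Omega\to\Gamma\Omega$ with $s_*\theta(\xi)=\zeta$. Then $js$ fixes $\theta(\xi)$, so it is the identity, again by non-degeneracy. Thus $\Omega\in\cL$, and $C$ is unramified by Theorem \ref{thm:criterion}.
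\end{proof}

The statement for bar constructions takes the following form in the global setting.

\begin{corollary}
Let $R$ be a nonzero curved algebra over a perfect field, with extended bar construction $\check BR$. The spaces of smooth and proper $n$-Calabi-Yau structures on the dg category of twisted $R$-modules are equivalent to $\CYp_n(\check BR)$ and $\CYs_n(\check BR)$, respectively.
\end{corollary}

\begin{proof}
The counit $\Omega\check BR\to R$ induces an equivalence of the categories $\DII$ \cite{GL,BL}. It therefore induces a Morita equivalence on twisted modules. Apply Theorems \ref{thm:A} and \ref{thm:B}(1).
\end{proof}

\subsection{Relative Calabi-Yau structures}\label{sec:relative}
Let $f\colon C\to C'$ be a morphism, and mark the objects attached to $C'$ by a prime. The map $\varphi=\Omega f$ induces a dg functor $\A\to\A'$, given by $(V,\alpha)\mapsto(V,\varphi\alpha)$.

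Consider pairs $(W\to W')$ consisting of an $\Omega$-bimodule, an $\Omega'$-bimodule and a closed $\Omega$-bilinear map of degree zero. They form a dg category whose morphisms are strictly commuting squares. Let $\DII(f)$ be its homotopy category localised at the componentwise weak equivalences. For twisted bimodules $Q$ and $Q'$, put $\varphi_!Q=\Omega'\otimes_\Omega Q\otimes_\Omega\Omega'$. Then
\begin{equation}\label{eq:pairs}
\begin{aligned}
\uHom\bigl((Q\to\varphi_!Q),(W\to W')\bigr)&=\uHom(Q,W),\\
\uHom\bigl((0\to Q'),(W\to W')\bigr)&=\uHom(Q',W').
\end{aligned}
\end{equation}
So these two kinds of pairs are compact generators of $\DII(f)$. We get a trace datum with
\[
U=(\Omega\to\Omega'),\qquad \T(W\to W')=\cone\bigl(\X(W)\to\X'(W')\bigr).
\]
The adjunction $F\dashv G$ extends componentwise to pairs. As in \eqref{eq:KD}, it identifies $\DII(f)$ with the coderived category of pairs of bicomodules, and $U$ with $(C\to C')$.

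\begin{definition}
The \emph{relative proper $n$-Calabi-Yau structures} on $f$ are the non-degenerate negative cyclic classes of degree $n$ of this trace datum. The \emph{relative smooth} ones are its non-degenerate cyclic functionals with values in $\Sigma^{1-n}k$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:A}, relative case]
The functor $\sharp$ extends componentwise and takes $U$ to $(\A\to\A')$. Let $\cL(f)$ be the localising subcategory generated by the pairs in \eqref{eq:pairs} for which $Q$ and $Q'$ are external products. Their images under $\sharp$ corepresent evaluation of the first and second component at a pair of objects. So these images are compact generators of the derived category of pairs for $\A\to\A'$. By \eqref{eq:pairs}, $\sharp$ restricts to an equivalence from $\cL(f)$ to that category, and its kernel is $\cL(f)^\perp$.

Because $\theta_W$ is strictly natural, it induces a natural map between the two functors $\T$. On $U$ this is a map of mixed complexes.

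Suppose both coalgebras are unramified. Then the kernel of $\sharp$ is zero and $\theta$ is a quasi-isomorphism on every pair, since both statements hold in each component. So the trace data are equivalent, and we conclude as in the absolute case.

Conversely, suppose a class in the image of $\theta$ is non-degenerate. The retraction argument of Section \ref{sec:absolute} shows that $U\in\cL(f)$. Taking components gives $\Omega\in\cL$ and $\Omega'\in\cL'$, so both coalgebras are unramified. If instead there is a non-degenerate functional, then $\T$ preserves compact objects. Thus $\X'(Q')$ and $\cone(\X(Q)\to\X'(\varphi_!Q))$ are perfect for all twisted $Q$ and $Q'$. So both coalgebras are weakly smooth, and hence unramified.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Orders}
Let $\Lambda$ be an order and let $C=\Lambda^*=\Hom_k(\Lambda,k)$, placed in degree zero. Comodules are then complexes of $\Lambda$-modules. For bounded complexes of lattices $M$ and $N$, the complex $\uHom_\Omega(FM,FN)$ is the normalised bar complex that computes $R\Hom_\Lambda(M,N)$. Every finitely generated $\Lambda$-module has a finite resolution by lattices. By Lemma \ref{lem:finite}, $F$ therefore identifies $\Db(\fmod\Lambda)$ with the compact objects of $\DII(\Omega)$, and $\A$ is Morita equivalent to $\Db(\fmod\Lambda)$.

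In the same way, the two-sided bar resolution identifies the compact objects of $\Dco(C^e)$ with $\Db(\fmod\Lambda^e)$. In particular $C$ is proper. For $P\in\Db(\fmod\Lambda^e)$, Lemma \ref{lem:natural} identifies $\X(FP)$ with the Hochschild cochain complex:
\begin{equation}\label{eq:order}
\X(FP)\simeq R\Hom_{\Lambda^e}(\Lambda,P).
\end{equation}

\begin{lemma}\label{lem:order}
The space $\CYp_n(\Lambda^*)$ is empty for $n\neq0$. For $n=0$ it is equivalent to the set of bimodule isomorphisms $\Lambda\to\Lambda^*$.
\end{lemma}

\begin{proof}
By \eqref{eq:order}, a coHochschild class of degree $n$ is a map $\Sigma^n\Lambda\to\Lambda^*$ in $\Db(\fmod\Lambda^e)$. As $C$ is compact, non-degeneracy can be tested on compact objects. By the Yoneda lemma it means that this map is invertible, which forces $n=0$. The complex $\coCH_*(C)$ lies in non-positive degrees. So its negative cyclic complex has the same $H_0$ and no homology in positive degrees.
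\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By the discussion above, the condition on lattices says that $C=\Lambda^*$ is unramified. If it holds, Theorem \ref{thm:A} and Lemma \ref{lem:order} give smoothness and the classification.

Conversely, suppose $\A$ is smooth. Then $\Gamma\Omega$ is compact by \eqref{eq:sharp}. So the cone $Z$ of $\Gamma\Omega\to\Omega$ is an object of $\Db(\fmod\Lambda^e)$. It is right orthogonal to all shifts of the external product $\Lambda\otimes\Lambda$, and hence is zero. By Theorem \ref{thm:criterion}, $C$ is unramified.

Let $\Lambda=kG$. Let $H\subset G$ be a Sylow subgroup for the characteristic of $K$, or the trivial subgroup in characteristic zero. A finite-dimensional $KG$-module is a summand of the module induced from its restriction to $H$. That module is an iterated extension of copies of $K[G/H]$, which is the reduction of a lattice.

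If $\Lambda$ is cellular, its cell modules are lattices. Over $K$ their decomposition matrix is unitriangular \cite[Proposition 3.6]{GrL}. By induction on the poset of cells, every simple module lies in the thick subcategory they generate.
\end{proof}

The next proposition completes the proof of Theorem \ref{thm:B}.

\begin{proposition}\label{prop:counter}
If $k$ is not a perfect field, there is an order $\Lambda$ such that $\Lambda^*$ is ramified and has a proper $0$-Calabi-Yau structure, while $\Db(\fmod\Lambda)$ is not smooth over $k$.
\end{proposition}

\begin{proof}
If $k$ is an imperfect field of characteristic $p$, take $\Lambda=k[x]/(x^p-t)$ with $t\notin k^p$, and put $\mathfrak p=0$. If $k$ is not a field, choose a prime $\mathfrak p$ of height one and an element $t\in k$ that is a uniformizer of $k_{\mathfrak p}$. Take $\Lambda=k[x]/(x^2-t)$.

In both cases the coefficient of the top power of $x$ is a symmetrising form. So Lemma \ref{lem:order} provides the Calabi-Yau structure. The ring $\Lambda_{\mathfrak p}$ is a field or a discrete valuation ring, so every lattice becomes free over it. At the geometric point over $\mathfrak p$, the lattices therefore generate only the perfect complexes over $\Lambda_K\cong K[y]/(y^r)$, where $r\geq2$. The simple module is not perfect. Apply Theorem \ref{thm:C}.
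\end{proof}

The same argument applies to $\Lambda=\Z[i]$ at the prime $2$. In this example both halves of the correspondence fail. The Koszul dual is Morita equivalent to $\Z[i]$, so it has a proper $0$-Calabi-Yau structure, but $\Lambda^*$ has no smooth one.

\subsection{A ramified coalgebra with trivial Koszul dual}
For orders, smoothness of the Koszul dual implies that the coalgebra is unramified. In general even smoothness and properness together do not.

\begin{proposition}
Over $k=\mathbb Q[t]$ there is a ramified curved coalgebra of rank six whose Koszul dual is quasi-equivalent to zero.
\end{proposition}

\begin{proof}
Let $\Omega=k\langle u,v,p,q,r\rangle$, with generators of degrees $-2,2,1,1,0$. Put $w=tu$, $du=0$, and
\[
dv=t(p-q),\quad dp=uv-1-tr,\quad dq=vu-1-tr,\quad dr=pu-uq.
\]
A direct check on the generators gives $d^2=[w,-]$. All these expressions are at most quadratic, so $\Omega=\Omega C$ for a curved coalgebra $C$ of rank six. The underlying graded coalgebra is conilpotent, and $\tau(de)=\pm tu$.

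Let $E$ be a twisted module. By \eqref{eq:fibres}, applied to its endomorphism complex, $E$ is contractible if every $E_K$ is.

Suppose $t\neq0$ in $K$. The algebra $C_K^*$ is local, and its maximal ideal is not stable under $d$ because $de\neq0$. The annihilator of a comodule is stable under $d$, so $C_K^*$ never acts through a matrix algebra. By Lemma \ref{lem:simple} with $C_1=K$, all simple comodules are contractible. Hence $\DII(\Omega_K)=0$.

Suppose $t=0$ in $K$. Then $\Omega_K$ is the standard semifree resolution of $K[u^{\pm1}]$, obtained by adjoining a homotopy inverse of $u$ to $K[u]$; compare \cite[Section 3.7]{Dr}. The coalgebra $C_K$ is pointed, so Proposition \ref{prop:pointed} gives
\[
\DII(\Omega_K)\simeq\D(\Omega_K)\simeq\D(K[u^{\pm1}])\neq0.
\]
Map $\Omega$ to $k[u^{\pm1}]$ by sending $v$ to $u^{-1}$ and $p,q,r$ to zero. The matrix $\alpha$ of $E$ becomes a matrix $a$ with $a^2=-tu$. Differentiating with respect to $t$ gives $a\dot a+\dot aa=-u$. So the image of $E_K$ in $\D(K[u^{\pm1}])$ is zero, and $E_K$ is contractible.

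Thus $\A\simeq0$, and $C$ is ramified at $t=0$.
\end{proof}

\end{document}
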